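\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\slp}{\mathfrak{sl}(\Pi)}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Self-dual neutral Einstein metrics of type III]{Null Coframes for
Non-Walker Self-Dual Neutral Einstein Metrics of Petrov Type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski's local description of the strictly non-Walker self-dual neutral
Einstein four-manifolds of Petrov type III is given a short proof. The normal
form of the metric and the equations for its parameters are read off Cartan's
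structure equations, for any value of the scalar curvature.
\end{abstract}

\subjclass[2020]{53B30 (Primary); 53C25 (Secondary)}
\keywords{Self-dual neutral Einstein metric, type III Osserman metric, moving
frames}
\maketitle

\section{Introduction}\label{intr}
The purpose of this paper is to give a short proof of Theorem~\ref{main}, which
is due to Derdzinski \cite[Theorem~22.1]{De}. The theorem concerns self-dual
Einstein four-manifolds of the neutral signature $--++$ that are of Petrov
type III and strictly non-Walker. It states that, locally, their metrics are
precisely those given by the explicit formula (\ref{met}), in which eight
functions of two variables are subject to the first-order system (\ref{eqn}).
We prove both directions, near every point, with the same formula and the same
system as in \cite{De}.

The Walker case was settled earlier by D\'\i az-Ramos, Garc\'\i a-R\'\i o and
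V\'azquez-Lorenzo \cite{DGV}. The non-Walker case takes up Sections 5--22 of
\cite{De}. There the metric is written as a deformation of a flat one, and four
curvature conditions are imposed on the deformation. Three of them are solved
along the leaves of a null foliation. The fourth is handled by expanding
polynomials of degree up to five in the leaf coordinates.

A second approach comes from complex relativity, where the algebraically special
Ricci-flat self-dual metrics were found by Fette, Janis and Newman \cite{FJN}.
For arbitrary scalar curvature, Chudecki and Przanowski \cite{CP} obtained the
algebraically special non-Walker self-dual Einstein metrics from the expanding
hyperheavenly equation, which goes back to Pleba\'nski and Robinson \cite{PR};
see the summary in \cite[Sections~2 and~5.3]{Ch}. One first reduces the Einstein
equations to a single nonlinear equation for a potential, and expresses the Weyl
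tensor through the potential. Self-duality then makes the potential a polynomial
along the leaves, to be substituted into that equation. The reduction is itself
a long computation, carried out in the neutral signature by Law and Matsushita
\cite[(3.27)--(3.73)]{LM}.

The proof given here relies on none of these results. Its main unknown is the
connection in the bundle of anti-self-dual $2$-forms, whose curvature is
completely prescribed by the hypotheses. No potential is introduced, the Ricci
tensor is never computed, and no second-order equation has to be solved. Apart
from the Frobenius theorem, we quote only Cartan's structure equations and the
block decomposition of the curvature operator in dimension four.

Much of the notation is taken from \cite{De}. So is the restatement (\ref{sys})
of the system (\ref{eqn}) in terms of a connection over a surface, which appears
in \cite[Section~25]{De}, after the proof of the theorem, as a tool for solving
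the system.

\section{An outline of the proof}\label{outl}
A neutral metric is represented, locally, by two $1$-forms $Y,Z$ valued in a
plane $\Pi$ with an area form. Its Levi-Civita connection then consists of an
$\slp$-valued $1$-form $A$ and three scalar $1$-forms $\alpha,\beta,\gamma$. The
metric is self-dual and Einstein exactly when the curvature of $A$ is a constant
multiple of a product $Y\odot Z$ (Section~\ref{nuco}).

In the strictly non-Walker type III case, the Bianchi identity yields two
functions $y^1,y^2$ with $Y=X\,dy^1+c\,dy^2$. The connection $A$ is flat along
the level surfaces of $(y^1,y^2)$. In a suitable gauge, parallel along these
surfaces, $c$ is constant and $X$ provides the other two coordinates. The
curvature condition now says that $A$ is an explicit quadratic function of $X$
plus a connection $D$ over the $(y^1,y^2)$-plane. This is the content of
Section~\ref{redu}.

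Coframes of the resulting form are called \emph{standard}. Their curvature is
found in Section~\ref{stco}, by one computation that serves both directions of
the theorem.

\section{Preliminaries}\label{prel}
All objects are of class $C^\infty$, and $K$ is a real constant. Let $(M,g)$ be
an oriented four-manifold with a neutral metric and the Levi-Civita connection
$\nabla$. Its curvature operator $R$ acts on $2$-forms, and is normalized so as
to equal $K$ when $g$ has constant curvature $K$. We need two standard facts.

First, let a $1$-form $e$ map each tangent space isometrically onto a fixed
space $(E,\langle\,,\rangle)$. There is a unique $\mathfrak{so}(E)$-valued
$1$-form $\omega$ with $de=-\omega\wedge e$. One has $\nabla_{\!w}e=-\omega(w)e$
for all vectors $w$, and $d\omega+\omega\wedge\omega$ is the result of applying
$R$ to the entries of the $\mathfrak{so}(E)$-valued $2$-form
$e\wedge\langle e,\,\cdot\,\rangle$.

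Secondly, the components of $e\wedge\langle e,\,\cdot\,\rangle$ in the two
simple ideals of $\mathfrak{so}(E)$ span the bundles $\Lambda^\pm$ of self-dual
and anti-self-dual $2$-forms. The inner product in $\Lambda^+$ is the exterior
product divided by the volume form. Relative to $\Lambda^+\oplus\Lambda^-$, the
self-adjoint operator $R$ has the diagonal blocks $W^\pm+\mathrm{s}/12$, where
$W^\pm$ are the traceless halves of the Weyl tensor and $\mathrm{s}$ is the
scalar curvature. The off-diagonal blocks vanish if and only if $g$ is Einstein.
See \cite{ST} and, for the neutral signature, \cite[Section~2.5]{DM}.

One calls $g$ \emph{self-dual} if $W^-=0$. Thus,
\begin{equation}\label{sde}
\text{$g$ is self-dual and Einstein with $\mathrm{s}=12K$ if and only if $R=K$
on $\Lambda^-$.}
\end{equation}
In that case $R=W+K$ on $\Lambda^+$, where $W$ stands from now on for the
endomorphism $W^+$ of $\Lambda^+$. Such a metric is of \emph{Petrov type} III if
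$W^3=0\ne W^2$ at every point. It is then \emph{strictly non-Walker} if the line
bundle $\Ker W$ is parallel at no point. This means that, for a local section
$\zeta$ spanning $\Ker W$, each tangent space contains a vector $w$ with
$\nabla_{\!w}\zeta\notin\Ker W$, which is the condition $\beta\ne0$ of
\cite[Lemma~5.1(c) and Section~6]{De}.

We fix a two-dimensional real vector space $\Pi$ with an area form $\Omega$. An
endomorphism $\Phi$ of $\Pi$ lies in $\slp$ if and only if $\Omega(\Phi u,v)$ is
symmetric in $u,v$. For $u,v\in\Pi$, define $u\odot v\in\slp$ by
$(u\odot v)z=\Omega(u,z)v+\Omega(v,z)u$. Then
$[\Phi,u\odot v]=\Phi u\odot v+u\odot\Phi v$ for $\Phi\in\slp$. As $\dim\Pi=2$,
we also have the two equivalent identities
\begin{equation}\label{cyc}
\Omega(u,v)z+\Omega(v,z)u+\Omega(z,u)v=0,\qquad
2\Omega(v,z)u=(u\odot v)z-\Omega(u,v)z.
\end{equation}
Both $\Omega$ and $\odot$ are applied to $\Pi$-valued differential forms by
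taking the \emph{exterior} product of the scalar factors. Hence, for $1$-forms,
$\Omega(Y,Z)=\Omega(Z,Y)$ and $Y\odot Z=-Z\odot Y$. An $\slp$-valued $1$-form
$A$ is a connection, with the exterior covariant derivative
$d^A=d+A\wedge\,\cdot\,$ and the curvature $R^A=dA+A\wedge A$. The Leibniz rule
holds for $d^A$ and the products $\Omega$, $\odot$.

\section{Null coframes}\label{nuco}
By a \emph{null coframe} for $g$ we mean a pair $(Y,Z)$ of $\Pi$-valued
$1$-forms that maps each tangent space isomorphically onto $\Pi\times\Pi$ and
satisfies
\begin{equation}\label{gyz}
g(w,w)=2\,\Omega(Y(w),Z(w))\quad\text{for all tangent vectors }w.
\end{equation}
We associate with it the $2$-forms
\[
\zeta=\Omega(Y,Y)/2,\qquad\eta=\Omega(Y,Z),\qquad\theta=\Omega(Z,Z)/2.
\]
Their only nonzero exterior products are $\eta\wedge\eta=-2\,\zeta\wedge\theta$.
The next lemma is the usual two-spinor form of the structure equations,
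cf.~\cite{Pl}.

\begin{lemma}\label{streq}
For any null coframe there exist a unique $\slp$-valued $1$-form $A$ and unique
$1$-forms $\alpha,\beta,\gamma$ such that
\begin{equation}\label{str}
\mathrm{i)}\ \ d^AY=\alpha\wedge Y+\beta\wedge Z,\qquad
\mathrm{ii)}\ \ d^AZ=\gamma\wedge Y-\alpha\wedge Z.
\end{equation}
The forms $\zeta,\eta,\theta$ trivialize $\Lambda^+$ for a suitable orientation,
and
\begin{equation}\label{nab}
\nabla\zeta=2\alpha\otimes\zeta+\beta\otimes\eta,\qquad
\nabla\eta=2\gamma\otimes\zeta+2\beta\otimes\theta.
\end{equation}
With this orientation, $g$ is self-dual and Einstein, of scalar curvature $12K$,
if and only if
\begin{equation}\label{cur}
2R^A=-K\,Y\odot Z.
\end{equation}
If {\rm(\ref{cur})} holds, then
\begin{gather}
W\zeta=d\beta-2\alpha\wedge\beta-K\zeta,\qquad
W\eta=2\beta\wedge\gamma-2\,d\alpha-K\eta,\label{wey}\\
d(W\zeta)=2\alpha\wedge W\zeta+\beta\wedge W\eta,\qquad
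d(W\eta)=2\gamma\wedge W\zeta+2\beta\wedge W\theta.\label{bia}
\end{gather}
\end{lemma}

\begin{proof}
Take $e=(Y,Z)$ and $E=\Pi\times\Pi$, with
$\langle(u,v),(u',v')\rangle=\Omega(u,v')+\Omega(u',v)$. The simple ideals of
$\mathfrak{so}(E)$ are $\slp$, acting on both factors, and the algebra of
traceless real $2\times2$ matrices, acting on pairs $(u,v)$ viewed as columns.
We may therefore write
\[
\omega=A-\begin{bmatrix}\alpha&\beta\\ \gamma&-\alpha\end{bmatrix},
\qquad\text{while}\qquad
e\wedge\langle e,\,\cdot\,\rangle=-\frac12\,Y\odot Z
-\begin{bmatrix}-\eta/2&\zeta\\ -\theta&\eta/2\end{bmatrix}
\]
by the second identity in (\ref{cyc}). Now $de=-\omega\wedge e$ is (\ref{str}),
and $\nabla_{\!w}e=-\omega(w)e$ gives (\ref{nab}). For one of the two
orientations, $\zeta,\eta,\theta$ span $\Lambda^+$ and the components of
$Y\odot Z$ span $\Lambda^-$. Evaluating $d\omega+\omega\wedge\omega$, we get
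$R(Y\odot Z)=-2R^A$ and
\[
R\zeta=d\beta-2\alpha\wedge\beta,\qquad
R\eta=2\beta\wedge\gamma-2\,d\alpha,\qquad
R\theta=-d\gamma-2\alpha\wedge\gamma.
\]
In view of (\ref{sde}), this proves the claims about (\ref{cur}) and
(\ref{wey}). Applying $d$ to the formulae for $R\zeta$ and $R\eta$, we obtain
(\ref{bia}) with $R$ instead of $W$. By (\ref{nab}), the same equalities hold
with the constant $K$ instead of $W$, and (\ref{bia}) follows by subtraction.
\end{proof}

We always use the orientation of Lemma~\ref{streq}. Null coframes inducing a
prescribed orientation exist locally, since $E$ has the neutral signature and
admits orientation-reversing isometries.

\begin{remark}\label{chang}
The following changes of a null coframe preserve $g$ and the orientation. Their
effect is immediate from (\ref{str}).
\begin{enumerate}
\item[(i)] Passing to $(JY,JZ)$, for an $\mathrm{SL}(\Pi)$-valued function $J$,
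replaces $A$ by $JAJ^{-1}-(dJ)J^{-1}$ and does not affect
$\alpha,\beta,\zeta,\eta$. We call this a \emph{gauge transformation}.
\item[(ii)] Passing to $(fY,Z/f)$, for a function $f>0$, replaces
$\alpha,\beta,\zeta,\eta$ by $\alpha+d\log f$, $f^2\beta$, $f^2\zeta$, $\eta$.
\item[(iii)] Passing to $(Y,Z+fY)$, for any function $f$, replaces
$\alpha,\beta,\zeta,\eta$ by $\alpha-f\beta$, $\beta$, $\zeta$, $\eta+2f\zeta$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{types}
Let $g$ be a self-dual neutral Einstein metric.
\begin{enumerate}
\item[{\rm(a)}] If a null coframe has $W\zeta=0$ and $W\eta=2k\zeta$, for a
function $k$ without zeros, then $W\theta+k\eta$ is a multiple of $\zeta$ and
$g$ is of Petrov type {\rm III}. In this case $g$ is strictly non-Walker if and
only if $\beta\ne0$ everywhere.
\item[{\rm(b)}] If $g$ is of Petrov type {\rm III}, then, locally, some null
coframe has $W\zeta=0$ and $W\eta=2\zeta$.
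\end{enumerate}
\end{lemma}

\begin{proof}
In (a), self-adjointness of $W$ gives $W\theta\wedge\zeta=0$ and
$W\theta\wedge\eta=2k\,\theta\wedge\zeta=-k\,\eta\wedge\eta$. Hence
$W\theta+k\eta$ is a multiple of $\zeta$, so that $W^2\theta=-2k^2\zeta\ne0$ and
$W^3=0$. The last claim follows from (\ref{nab}).

In (b), the line bundle $\Ker W=\Img W^2$ lies in $\Img W=(\Ker W)^\perp$, and
so it is null. Replacing any given null coframe by
$(Y\cos t+Z\sin t,\,Z\cos t-Y\sin t)$ turns $\zeta$ into
$\zeta\cos^2t+\eta\cos t\sin t+\theta\sin^2t$. With $t$ taken modulo $\pi$, this
parametrizes the conic of null lines in each fibre of $\Lambda^+$
diffeomorphically. Thus, locally, a smooth function $t$ achieves $W\zeta=0$.
Then $\eta$ lies in $(\Ker W)^\perp=\Img W$ but not in $\Ker W$, and so
$W\eta=2k\zeta$ with $k\ne0$. Finally, we pass to $(JY,JZ/k)$, where $J$ is a
$\mathrm{GL}(\Pi)$-valued function with $\det J=k$. This preserves $g$ and
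$\eta$, and multiplies $\zeta$ by $k$.
\end{proof}

\section{Standard coframes}\label{stco}
In addition to $\Pi$ and $\Omega$, we now fix a vector $c\in\Pi\smallsetminus\{0\}$
and an affine plane $\Sigma$ with affine coordinates $y^1,y^2$, and set
$\xi=dy^1$, $\tau=dy^2$. These data form what is called in \cite{De} a
\emph{two-plane system}. Let $X:\Sigma\times\Pi\to\Pi$ be the projection, let
$\phi=\Omega(X,c)$, and let $\Pi_+\subset\Pi$ be the half-plane on which
$\phi>0$. A form on an open subset of $\Sigma\times\Pi$ is \emph{horizontal} if
its contraction with every vector tangent to the $\Pi$ factor vanishes.

Suppose that $U\subset\Sigma$ and $N\subset\Pi_+$ are connected open sets, $C$
is an $\slp$-valued $1$-form on $U$, and $p,q:U\times N\to\Pi$ are arbitrary
functions. We write $D=d^C$, and denote by $D_1,D_2$ the corresponding covariant
derivatives in the directions of $y^1,y^2$. On $U\times N$ we set
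\begin{equation}\label{std}
\begin{aligned}
B&=\tfrac14K(X\odot X)\,\xi+\tfrac12K(X\odot c)\,\tau,&\quad A&=C+B,&\quad
S&=2q\,\xi+p\,\tau,\\
Y&=X\xi+c\,\tau,\qquad Z=d^AX-S,&\quad\alpha&=-\tfrac12K\phi\,\tau,&\quad
\beta&=-\xi.
\end{aligned}
\end{equation}
The vectors $X,c$ are linearly independent and $Z-dX$ is horizontal. Hence
$(Y,Z)$ is a null coframe for the neutral metric $g$ defined by (\ref{gyz}). We
call it a \emph{standard coframe}. Directly from the definitions,
\begin{equation}\label{bxc}
BX=\alpha X,\qquad Bc=\tfrac12K\phi\,Y,\qquad\alpha=\tfrac12K\,\Omega(Y,X),\qquad
\zeta=\phi\,\xi\wedge\tau.
\end{equation}

\begin{lemma}\label{stand}
For the forms {\rm(\ref{std})}, the following two conditions are equivalent.
\begin{enumerate}
\item[{\rm(i)}] Equations {\rm(\ref{str})} hold for some $\gamma$, so does
{\rm(\ref{cur})}, and $W\zeta=0$, $W\eta=2\phi^{-2}\zeta$.
\item[{\rm(ii)}] One has $p=D_1c$, the function $q$ does not depend on $X$, and
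\begin{equation}\label{sys}
[D_1,D_2]=-K\,c\odot q,\qquad\Omega(c,\,D_1D_1c-2D_2q)=1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the requirements in (i) one at a time. By (\ref{bxc}),
\[
d^AY-\alpha\wedge Y-\beta\wedge Z
=S\wedge\xi+(Dc+\tfrac12K\phi\,Y)\wedge\tau+\tfrac12K\phi\,\tau\wedge Y
=(D_1c-p)\,\xi\wedge\tau.
\]
Thus (\ref{str}.i) means that $p=D_1c$, which we assume from now on.

Next, $R^A=[D_1,D_2]\,\xi\wedge\tau+DB+B\wedge B$. Using the Leibniz rule and
the relations $[X\odot X,X\odot c]=2\phi\,X\odot X$ and $Z=DX+\alpha X-S$, we
find that
\begin{align*}
DB&=-\tfrac12K\,Y\odot DX+\tfrac12K(X\odot p)\,\xi\wedge\tau,\\
B\wedge B&=\tfrac14K^2\phi\,(X\odot X)\,\xi\wedge\tau,\\
Y\odot Z&=Y\odot DX-(\tfrac12K\phi\,X\odot X+X\odot p-2\,c\odot q)\,\xi\wedge\tau.
\end{align*}
Consequently, $R^A+\frac12K\,Y\odot Z=([D_1,D_2]+K\,c\odot q)\,\xi\wedge\tau$.
Hence (\ref{cur}) is the first equation in (\ref{sys}), and we assume it as well.

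Any $1$-form $\gamma$ can be written as $\gamma=\sigma+\frac12K\,\Omega(Z,X)$.
We have $d^AZ=R^AX-d^AS$, while (\ref{cur}) and (\ref{bxc}) give
\[
R^AX=-\tfrac12K\,[\Omega(Y,X)\wedge Z+Y\wedge\Omega(Z,X)]
=(\gamma-\sigma)\wedge Y-\alpha\wedge Z.
\]
Therefore (\ref{str}.ii) is equivalent to
\begin{equation}\label{das}
d^AS=Y\wedge\sigma.
\end{equation}
If (\ref{das}) holds, we may use (\ref{wey}). First,
$W\zeta=2\alpha\wedge\xi-K\zeta=0$. Secondly, differentiating
$2\alpha=K\,\Omega(Y,X)$ with the aid of (\ref{str}.i) and $d^AX=Z+S$, we get
$2\,d\alpha=K[\beta\wedge\Omega(Z,X)-\eta-\Omega(Y,S)]$, and so
\begin{equation}\label{wet}
W\eta=K\,\Omega(Y,S)-2\,\xi\wedge\sigma.
\end{equation}

Under (i), the form $W\eta$ is horizontal. By (\ref{wet}) so is $\sigma$, and by
(\ref{das}) so is $d^AS$. Since $d^AS-2\,dq\wedge\xi$ is horizontal, $q$ does
not depend on $X$. Conversely, if $q$ does not depend on $X$, then $d^AS$ is
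horizontal. In that case (\ref{das}) has a solution $\sigma=m\xi+n\tau$, because
$Y\wedge(m\xi+n\tau)=(nX-mc)\,\xi\wedge\tau$ and $X,c$ form a basis of $\Pi$.

Thus, under either of (i) and (ii), $q$ is a function on $U$ and (\ref{das})
holds for some $\sigma$. Then $d^AS=(D_1D_1c-2D_2q)\,\xi\wedge\tau+B\wedge S$.
Let $\kappa=\Omega(c,D_1D_1c-2D_2q)$. As $B$ is $\slp$-valued,
$\Omega(B\wedge S,c)=\Omega(Bc,S)=\frac12K\phi\,\Omega(Y,S)$. Applying
$\Omega(\,\cdot\,,c)$ to (\ref{das}), we now obtain
\[
\tfrac12K\phi\,\Omega(Y,S)-\kappa\,\xi\wedge\tau=\phi\,\xi\wedge\sigma.
\]
By (\ref{wet}), this reads
$W\eta=2\kappa\phi^{-1}\xi\wedge\tau=2\kappa\phi^{-2}\zeta$. Hence
$W\eta=2\phi^{-2}\zeta$ if and only if $\kappa=1$, which is the second equation
in (\ref{sys}).
\end{proof}

\section{Reduction to a standard coframe}\label{redu}
The use of the Bianchi identity at the beginning of the next proof is a case of
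the Goldberg--Sachs argument; cf.\ \cite{PH} and \cite[Lemma~5.1]{De}.

\begin{lemma}\label{reduc}
Let $(M,g)$ be a strictly non-Walker self-dual neutral Einstein four-manifold of
Petrov type {\rm III}, with the scalar curvature $12K$. A neighborhood of any
point of $M$ can then be identified with a set $U\times N$ as in
Section~{\rm\ref{stco}}, so that $g$ has a standard coframe satisfying condition
{\rm(i)} of Lemma~{\rm\ref{stand}}.
\end{lemma}

\begin{proof}
We start from a coframe as in Lemma~\ref{types}(b), and shrink its domain
whenever necessary. Equations (\ref{str}) and (\ref{cur}) hold for each of the
coframes used below. Vectors in $\mathcal{V}=\Ker Y=\Ker\zeta$ will be called
vertical, and forms annihilated by contraction with them horizontal.

\smallskip
\emph{Step 1: the coordinates $y^1,y^2$.} By Lemma~\ref{types}(a), $\beta$ has
no zeros and $W\theta+\eta$ is a multiple of $\zeta$. Thus (\ref{bia}) gives
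$\beta\wedge\zeta=0$ and $d\zeta=-\beta\wedge\eta$. Adding the last equality to
$d\zeta=2\alpha\wedge\zeta+\beta\wedge\eta$, which follows from (\ref{nab}), we
get $d\zeta=\alpha\wedge\zeta$. By (\ref{wey}),
$d\beta=2\alpha\wedge\beta+K\zeta$, and so $\beta\wedge d\beta=0$. Hence
$\beta=-\phi^{-2}\xi$, where $\xi=dy^1$, for some functions $y^1$ and $\phi>0$.
After the change in Remark~\ref{chang}(ii) with $f=\phi$, we have
\begin{equation}\label{nor}
\beta=-\xi,\qquad W\zeta=0,\qquad W\eta=2\phi^{-2}\zeta,
\end{equation}
as well as
\[
\xi\wedge\zeta=0,\qquad2\alpha\wedge\xi=K\zeta,\qquad
d(\zeta/\phi)=\alpha\wedge\zeta/\phi.
\]
These three relations show, in turn, that $\xi$ is horizontal, that $\alpha$ is
horizontal, and that $\zeta/\phi$ is closed. The kernel $\mathcal{V}$ of
$\zeta/\phi$ is therefore integrable, and $y^1$ and $\zeta/\phi$ descend to a
local surface of leaves. In coordinates $y^1,t$ on this surface,
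$\zeta/\phi=h\,dy^1\wedge dt$ with $h\ne0$. Choosing $y^2$ with
$\partial y^2/\partial t=h$ and setting $\tau=dy^2$, we get
$\zeta=\phi\,\xi\wedge\tau$. Now $2\alpha\wedge\xi=K\zeta$ says that
$\alpha+\frac12K\phi\,\tau$ is a multiple of $\xi$. A change as in
Remark~\ref{chang}(iii), which preserves $\zeta$ and (\ref{nor}), makes
$\alpha=-\frac12K\phi\,\tau$.

\smallskip
\emph{Step 2: the coordinate $X$.} By (\ref{cur}), the connection $A$ is flat on
each leaf of $\mathcal{V}$. Parallel transport along the leaves, starting from a
transversal surface, thus provides a gauge transformation after which $A$ is
horizontal. Write $Y=X\xi+c'\tau$ with $\Pi$-valued functions $X,c'$. Then
$\Omega(X,c')=\phi$, since $\zeta=\phi\,\xi\wedge\tau$. Equation (\ref{str}.i)
takes the form
\[
(d^AX-Z)\wedge\xi+d^Ac'\wedge\tau=\alpha\wedge Y.
\]
Its right-hand side is horizontal. Contracting with vertical vectors, we see
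that $S=d^AX-Z$ and $d^Ac'$ are both horizontal. Hence $c'$ depends only on
$y^1,y^2$. As $c'\ne0$, a further gauge transformation, depending only on
$y^1,y^2$, makes $c'$ equal to the prescribed vector $c$, while $A$ and $S$ stay
horizontal. On $\mathcal{V}$ we now have $dX=Z$, and $Z$ maps each fibre of
$\mathcal{V}$ isomorphically onto $\Pi$. Thus $(y^1,y^2,X)$ identifies a
neighborhood of the given point with a product
$U\times N\subset\Sigma\times\Pi_+$ of connected open sets, and
$\phi=\Omega(X,c)$.

\smallskip
\emph{Step 3: the connection.} Let us contract (\ref{cur}) with $v\in\Pi$,
viewed as a constant vertical vector field. Since $A(v)=0$, $Y(v)=0$ and
$Z(v)=v$, the result is
\[
\partial_vA=\tfrac12K\,Y\odot v=\partial_vB,
\]
where $B$ is as in (\ref{std}) and $\partial_v$ differentiates the coefficients
of $\xi$ and $\tau$. Therefore $C=A-B$ is a $1$-form on $U$. Writing the
horizontal form $S$ as $2q\,\xi+p\,\tau$, we arrive at (\ref{std}). Condition
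(i) of Lemma~\ref{stand} holds by (\ref{nor}).
\end{proof}

\section{The local-structure theorem}\label{lsth}
We keep the two-plane system of Section~\ref{stco}. Let $q,\lambda,\mu$ be
functions on a nonempty connected open set $U\subset\Sigma$, with $q$ valued in
$\Pi$ and $\lambda,\mu$ valued in symmetric bilinear forms on $\Pi$. They define
a metric on $U\times\Pi_+$, given as a quadratic form by
\begin{equation}\label{met}
\begin{aligned}
\widetilde g={}&2\,\Omega(X,dX)\,\xi+2\,\Omega(c,dX)\,\tau
-2[\lambda(X,X)+2\Omega(X,q)]\,\xi^2\\
&-4[\mu(X,X)-\Omega(q,c)]\,\xi\tau+[2\lambda(c,c)-4\mu(c,X)+K\phi^2]\,\tau^2.
\end{aligned}
\end{equation}
Here $1$-forms are multiplied as functions of a tangent vector. With subscripts
denoting the partial derivatives in $y^1,y^2$, the system imposed on
$(q,\lambda,\mu)$ in \cite[(18.4), cf.\ (18.7)]{De} is
\begin{equation}\label{eqn}
\begin{aligned}
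&[2\mu_1(X,X)-\lambda_2(X,X)]\,\phi
=4\lambda(c,X)\mu(X,X)-4\mu(c,X)\lambda(X,X)-2K\phi^2\Omega(X,q),\\
&\lambda_1(c,c)+2\Omega(c,q_2)=4\mu(q,c)-1.
\end{aligned}
\end{equation}

\begin{remark}\label{same}
Formula (\ref{met}) is the metric of \cite[Section~22]{De}, written out. That
metric is defined by requiring that $\widetilde g(v,\,\cdot\,)=\Omega(Y,v)$ for
$v$ tangent to $\Pi_+$, where $Y=X\xi+c\,\tau$, and that the kernel of $dX-F$ be
null. The form $F$ equals
\[
\tfrac12K\phi X\tau+2q\,\xi
+\phi^{-1}[\lambda(X,X)\,c\,\xi+\lambda(c,c)X\tau-2\mu(Y,X)X]
\]
plus a function times $Y$. Equivalently,
$\widetilde g(w,w)=2\,\Omega(Y(w),dX(w)-F(w))$. The multiple of $Y$, which is
the only term involving the auxiliary function $r$ of \cite{De}, drops out. As
$\Omega(Y,c)=\phi\,\xi$ and $\Omega(Y,X)=-\phi\,\tau$, what remains is
(\ref{met}).
\end{remark}

\begin{theorem}[Derdzinski]\label{main}
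Let a two-plane system and $K\in\bbR$ be given.
\begin{enumerate}
\item[{\rm(a)}] If $(q,\lambda,\mu)$ satisfies {\rm(\ref{eqn})} on $U$, then,
for one of the two orientations of $U\times\Pi_+$, formula {\rm(\ref{met})}
defines a self-dual neutral Einstein metric which has the scalar curvature
$12K$, is of Petrov type {\rm III}, and is strictly non-Walker.
\item[{\rm(b)}] If a four-manifold $(M,g)$ has all the properties listed in
{\rm(a)}, then each of its points has a neighborhood isometric to an open subset
of $(U\times\Pi_+,\widetilde g)$, for some $U$ and some solution
$(q,\lambda,\mu)$ of {\rm(\ref{eqn})} on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Pairs $(\lambda,\mu)$ correspond bijectively to $\slp$-valued $1$-forms
$C=\delta\,\xi+2\ve\,\tau$ on $U$, via $\lambda(u,v)=\Omega(\delta u,v)$ and
$\mu(u,v)=\Omega(\ve u,v)$. The standard coframe determined by $C$, $q$ and
$p=D_1c=\delta c$ has
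\[
Z=dX+(\delta X-2q)\,\xi+(2\ve X-\delta c-\tfrac12K\phi X)\,\tau,
\]
and substitution in (\ref{gyz}) gives (\ref{met}).

We check that (\ref{sys}) is the same as (\ref{eqn}). The traceless endomorphism
\[
\Phi=[D_1,D_2]+K\,c\odot q=2\ve_1-\delta_2+2[\delta,\ve]+K\,c\odot q
\]
vanishes if and only if the quadratic form
\[
\Omega(\Phi X,X)=2\mu_1(X,X)-\lambda_2(X,X)-4\mu(\delta X,X)+2K\phi\,\Omega(X,q)
\]
vanishes on $\Pi_+$. By (\ref{cyc}),
$\phi\,\delta X=\lambda(c,X)X-\lambda(X,X)c$. Multiplying by $\phi$, we see that
the first equations in (\ref{sys}) and (\ref{eqn}) are equivalent. So are the
second ones: $D_1D_1c=\delta_1c+\delta^2c$, where $\delta^2$ is a multiple of
the identity, and hence
\[
\Omega(c,D_1D_1c-2D_2q)=4\mu(q,c)-\lambda_1(c,c)-2\Omega(c,q_2).
\]

In (a), condition (ii) of Lemma~\ref{stand} thus holds with $N=\Pi_+$, and
therefore so does (i). Since $\beta=-\xi\ne0$, assertion (a) follows from
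Lemmas~\ref{streq} and~\ref{types}(a). In (b), Lemma~\ref{reduc} provides a
standard coframe for $g$ satisfying (i), and hence (ii). Thus $g$ is given by
(\ref{met}) on $U\times N$, and (\ref{eqn}) holds.
\end{proof}

The existence of examples which are not locally homogeneous, for every $K$
\cite[Theorem~22.2]{De}, can also be seen directly. Choose $a\in\Pi$ with
$\Omega(a,c)=1$ and write $X=\phi a+\psi c$. The functions $q=0$, $\mu=0$ and
$\lambda(X,X)=-y^1\psi^2$ solve (\ref{eqn}), cf.\ \cite[Example~18.3]{De}, and
yield
\begin{equation}\label{exa}
\widetilde g=2(\phi\,d\psi-\psi\,d\phi)\,\xi-2\,d\phi\,\tau+2y^1\psi^2\xi^2
+(K\phi^2-2y^1)\,\tau^2.
\end{equation}

\begin{corollary}
The metric {\rm(\ref{exa})} has the properties listed in
Theorem~{\rm\ref{main}(a)}, and is not locally homogeneous.
\end{corollary}

\begin{proof}
Local isometries preserve $\Lambda^+$, as $W^-=0\ne W^+$. A local section of
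$\Img W$ with the same (constant) squared length as $\eta$ equals $\pm\eta$ plus
a multiple of $\zeta$, and $W$ sends it to $\pm2\phi^{-2}\zeta$. By (\ref{nab}),
$\nabla(\phi^{-2}\zeta)\equiv-\phi^{-2}\xi\otimes\eta$ modulo $\zeta$. Hence
local isometries preserve $\phi^{-2}\xi$. Since
$d(\phi^{-2}\xi)=-2\,d\log\phi\wedge\phi^{-2}\xi$, they also preserve
$d\log\phi$ modulo $\xi$. The gradients of $y^1$ and $\phi$ are
\[
\phi^{-1}\partial_\psi\qquad\text{and}\qquad
(2y^1-K\phi^2)(\partial_\phi+\psi\phi^{-1}\partial_\psi)-\partial/\partial y^2,
\]
so that $\xi$ is null and orthogonal to $d\phi$. The function
$\widetilde g(d\log\phi,d\log\phi)=2y^1\phi^{-2}-K$ is therefore a local
invariant, and it is not constant.
\end{proof}

\section{Final remarks}\label{fire}
The proof explains why a connection over a surface appears in
\cite[Section~25]{De}. The form $A$ represents the Levi-Civita connection in
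$\Lambda^-$, and $D$ is what remains of it after the explicit term $B$ is
subtracted. When $K=0$ the two connections coincide. The first equation in
(\ref{sys}) is the curvature condition (\ref{cur}), while the second is the
normalization $W\eta=2\phi^{-2}\zeta$ of the Weyl tensor.

We have not discussed the integration of the system (\ref{eqn}), which is not a
part of Theorem~\ref{main}. Its solutions, near points in general position, are
described in \cite[Section~25]{De}.

\end{document}
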